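\documentclass{scrartcl}
\usepackage{mathtools,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem*{theoremN}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definitionI}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\Do}{\mathring D}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{A genuine equivariant recognition principle without base points}
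\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $V$ a real $G$-representation. The relative $V$-fold loop space of a $G$-map $X\to Y$ is an algebra over a little disk operad colored by the maps $S(V)\to X$. We prove, for every $G$-space $X$, that this construction is an equivalence between $V$-connective $G$-spaces under $X$ and group-like algebras. The case where $X$ is a point is Juran's recognition principle.

For compact Lie groups we determine exactly the pairs of families of subgroups for which the statement remains true. It follows that a $V$-connective $G$-map is classified by a sequence of $\dim G+1$ group-like little disk algebras. We also obtain a recognition principle for arbitrary equivariant tangential structures.
\end{abstract}

\tableofcontents

\section{Introduction}

A space is an $n$-fold loop space precisely when it carries a group-like action of the little $n$-disk operad. This recognition principle goes back to Boardman and Vogt \cite{BV73}, May \cite{May72} and Segal \cite{Seg73}. Now let $G$ be a finite group and $V\neq0$ a finite dimensional orthogonal representation. Building on approximation theorems of Hauschild \cite{Hau80} and of Rourke and Sanderson \cite{RS00}, Guillou and May \cite{GM17} proved the analogue for $V$-fold loop spaces, provided that $V^G\ne0$ or that the algebra is $G$-connected. Juran removed these provisos.

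\begin{theoremN}[Juran {\cite{Jur25}}]
The functor $\Omega^V$ is an equivalence from the based $G$-spaces $Y$ with every $Y^H$ $(\dim V^H-1)$-connected to the $\E_V$-algebras $A$ for which $\pi_0(A^H)$ is a group whenever $V^H\ne0$.
\end{theoremN}

For $G=1$ and $V=\R$, this is the one-object case of a stronger fact. Any map $X\to Y$ which is surjective on components can be recovered from the groupoid $X\times_YX\rightrightarrows X$, and every groupoid in spaces arises in this way \cite[\S6.1]{Lur09}. We prove this stronger fact for all $G$ and $V$. The base point is replaced by a map from an arbitrary $G$-space $X$, which need not be connected or have a fixed point.

Write $D$ and $S$ for the unit disk and the unit sphere of $V$, and put $L=\map(S,X)$. The \emph{relative $V$-fold loop space} of $X\to Y$ is
\[ \Omega^V_XY=L\times_{\map(S,Y)}\map(D,Y), \]
the $G$-space of disks in $Y$ with boundary in $X$. Suppose we are given little disks in $D$ and a map from their complement to $X$. Inserting elements of $\Omega^V_XY$ with the appropriate boundary values into the little disks produces a new element. We call a $G$-space over $L$ with such operations an \emph{$\E^X_V$-algebra}; see Construction~\ref{con:monad}. The two conditions in Juran's theorem take the following form.

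\begin{definitionI}
Let $A$ be an $\E_V^X$-algebra and let $e\in S$ be fixed by a subgroup $H$. Evaluation at $-e$ and $e$ gives source and target maps $A^H\rightrightarrows X^H$. Two disks on the line $\R e$ give a composition $A^H\times_{X^H}A^H\to A^H$, and the constant maps $D\to X$ give identities. We call $A$ \emph{group-like} if, for all such $H$ and $e$, every $a\in A^H$ admits a composable $b$ such that $b\circ a$ lies in the path component of an identity.
\end{definitionI}

\begin{definitionI}
A $G$-space $Y$ under $X$ is \emph{$V$-connective} if, for every $H$, all homotopy fibers of $X^H\to Y^H$ are $(\dim V^H-2)$-connected. Here $(-1)$-connected means nonempty, and every space is $(-2)$-connected.
\end{definitionI}

\begin{thmx}[Recognition principle]\label{A}
Let $G$ be finite and let $X$ be any $G$-space. There is an adjunction of $\infty$-categories
\[ B^V_X\colon\Alg_{\E^X_V}\rightleftarrows\Sp^G_{X/}:\Omega^V_X \]
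with the following properties.
\begin{itemize}
\item The unit $A\to\Omega^V_XB^V_XA$ is the initial map from $A$ to a group-like algebra. It is an equivalence exactly when $A$ is group-like.
\item The counit $B^V_X\Omega^V_XY\to Y$ is the terminal map to $Y$ from a $V$-connective $G$-space under $X$. It is an equivalence exactly when $Y$ is $V$-connective.
\end{itemize}
Thus $V$-connective $G$-spaces under $X$ are equivalent to group-like $\E^X_V$-algebras.
\end{thmx}

The free algebra $\E_V^XZ$ on a $G$-space $Z$ over $L$ consists of maps to $X$ defined on a disk with finitely many holes, where the holes are labeled by points of $Z$.

\begin{thmx}[Approximation theorem]\label{B}
For $G$ finite and every $G$-space $Z$ over $L$, the natural map
\[ \E^X_VZ\longrightarrow\Omega^V_X\bigl(X\cup_{Z\times S}Z\times D\bigr) \]
is the initial map to a group-like $\E^X_V$-algebra.
\end{thmx}

For $X=\ast$, these are the theorems of \cite{Jur25}. The closest work with a nontrivial $X$ is non-equivariant. The colored operad was introduced by M\"uller and Woike \cite{MW20}. When $Z$ is a union of components of $L$, the free algebras are the configuration-mapping spaces of Ellenberg, Venkatesh and Westerland, which include Hurwitz spaces, and \cite[Thm.~2.8.1]{EVW12} is a based form of Theorem~\ref{B} for them. For $V=\R^2$, the algebra $\Omega_X^VY$ refines Whitehead's crossed module $\pi_2(Y,X)\to\pi_1(X)$ \cite{Whi49}; a different refinement is studied in \cite{Pre12}. Vieira \cite{Vie20} recognizes relative loop spaces of based pairs with the Swiss cheese operad. There $X$ is itself obtained by delooping, and is therefore highly connected.

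One would like Theorem~\ref{A} to hold for compact Lie groups. Segal observed that the approximation theorem already fails for the circle (see the appendices of \cite{Blu06}, and \cite{CW85} for a stable substitute). We can say exactly how much survives. Let $\F'\subset\F$ be families of closed subgroups, where $\F'$ may be empty. We work up to $\F$-equivalence and read the two definitions above for $H\in\F$. An algebra, or a $G$-space under $X$, is \emph{$\F'$-trivial} if the map to it from the initial object is an $\F'$-equivalence. The adjunction still exists, and it restricts to the $\F'$-trivial objects.

\begin{thmx}\label{C}
For a compact Lie group $G$, the following are equivalent.
\begin{enumerate}
\item For all $H\in\F$ and $u\in V$, the stabilizer $H_u$ has finite index in $H$ or lies in $\F'$.
\item For every $G$-space $X$, the adjunction between $\F'$-trivial objects has the properties listed in Theorem~\ref{A}.
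\item The same holds for $X=\ast$.
\end{enumerate}
\end{thmx}

So Theorem~\ref{A} holds verbatim if and only if the identity component of $G$ acts trivially on $V$. On the other hand, condition~1 always holds for the subgroups of dimension at most $j$ relative to those of dimension less than $j$. This gives a recognition principle in $\dim G+1$ steps for all $G$ and $V$ (Corollary~\ref{cor:tower}). Each step takes the output of the previous one as its $X$, so it needs the unbased theorem even when one starts from a point. Taking $X$ to be a frame bundle gives the recognition principle for tangential structures (Corollary~\ref{cor:tangential}), an equivariant version of a theorem of Salvatore and Wahl \cite{SW03}.

\subsection*{Proof strategy}
The proof in \cite{Jur25} rests on Hauschild's approximation and splitting theorems and on equivariant nonabelian Poincar\'e duality, all of which concern based spaces. We use none of these, but we keep Juran's idea of letting configurations in $V\setminus\{0\}$ act on $A^H$.

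Let $Y=B^V_XA$. Spherical shells containing disks labeled by $A$ act on the fibers of $A^H\to L^H$. We show that the classifying space of the shells is $\map^H(S,Y)$, and that the homotopy quotient of $A^H$ by their action is $\map^H(D,Y)$. If $A$ is group-like, every shell acts by an equivalence, and descent gives
\[ A^H\simeq L^H\times_{\map^H(S,Y)}\map^H(D,Y). \]
This use of shells follows the delooping approach to $h$-principles, as presented by Kupers \cite{Kup19}.

The two identifications reduce to free algebras. There they amount to an $h$-principle for maps to $X\cup_{Z\times S}Z\times D$. Its proof only pulls maps back and perturbs their $D$-coordinate near $Z\times\{0\}$, which is why $X$ can be arbitrary.

\section{Preliminaries}

We fix a compact Lie group $G$, an orthogonal representation $V$ of dimension $n\geq1$, a family $\F$ and a $G$-space $X$. For Theorems~\ref{A} and~\ref{B}, take $G$ finite and $\F$ the family of all subgroups. Subgroups are closed, and topological spaces are compactly generated weak Hausdorff.

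\subsection{\texorpdfstring{$G$}{G}-spaces and homotopy colimits}\label{sec:facts}

An \emph{$\F$-equivalence}, or just an \emph{equivalence}, is a $G$-map which is a weak equivalence on $H$-fixed points for all $H\in\F$. Inverting these gives an $\infty$-category $\Sp^\F$, written $\Sp^G$ if $\F$ contains all subgroups. Its limits and colimits are computed on fixed points \cite{Elm83}. Since the usual model structure is proper, topological $G$-spaces over or under a given one model the corresponding slice. Localization preserves finite products of relative categories. It therefore carries adjunctions, monads and modules over monads to the same structures on $\infty$-categories, as long as all functors involved preserve equivalences.

Colimits, geometric realizations and cartesian squares are meant in the homotopical sense. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Colimits of spaces commute with base change. If all naturality squares of a map of diagrams $M\to R$ are cartesian, then $M_j\simeq R_j\times_{\colim R}\colim M$ for every $j$ \cite[\S6.1.3]{Lur09}.
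\item[(F2)] Geometric realization commutes with pullbacks whose base is constant, and with pullbacks whose base is a simplicial object of based connected spaces \cite[Lem.~5.5.6.17]{Lur17}.
\item[(F3)] A space with an open cover is the colimit of the finite intersections of members of the cover \cite[Thm.~A.3.1]{Lur17}.
\item[(F4)] A compact smooth $H$-manifold is a finite $H$-CW complex, with its boundary as a subcomplex \cite{Ill83}.
\end{enumerate}

\subsection{The little disk monad over \texorpdfstring{$X$}{X} and relative loop spaces}

Abbreviate $\Omega=\Omega^V_X$. As a functor from $G$-spaces under $X$ to $G$-spaces over $L$, it has the left adjoint
\[ \Sigma Z=X\cup_{Z\times S}Z\times D. \]
Both functors preserve equivalences. Let $\Do$ be the interior of $D$. For a map $f$ to $\Sigma Z$, we write $f=(f_Z,f_V)$ on the preimage of the open set $Z\times\Do$. A \emph{zero} of $f$ is a point mapped to $Z\times\{0\}$.

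\begin{definition}
A \emph{region} is a ball $\{|u|\le t\}$ or a shell $\{s\le|u|\le t\}$ in $V$, where $0<s<t$. A map $f\colon Q\to\Sigma Z$ on a region is \emph{tame} if every point of $f^{-1}(Z\times\Do)$ has a neighborhood in $Q$ on which
\begin{equation}\label{eq:tame}
f(u)=\bigl(z,(u-c)/r\bigr)\qquad\text{for some } z\in Z,\ c\in V,\ r>0.
\end{equation}
Sets of tame maps are topologized as subspaces of $\map(Q,\Sigma Z)$.
\end{definition}

The triple $(z,c,r)$ is determined by the values of $f$ at two points. Hence it is constant on connected open subsets of $f^{-1}(Z\times\Do)$, and it varies continuously in families of tame maps. The zeros of a tame map are isolated, and so finite in number.

For $0<\epsilon\le1$, let $\theta_\epsilon\colon\Sigma Z\to\Sigma Z$ be the identity on $X$ and send $(z,w)$ to $(z,w/\max(\epsilon,|w|))$. Then $\theta_1=\id$, and composition with $\theta_\epsilon$ preserves tameness and zero sets.

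Let $W\subset Q$ be a finite union of spheres centered at $0$ which contains $\partial Q$. Write $C(Q,W;Z)$ for the $G$-space of tame maps with $f(W)\subset X$. For such a map, a component of $f^{-1}(Z\times\Do)$ is open and closed in the corresponding ball $c+r\Do$, and hence equal to it. So $f$ amounts to the following data:
\begin{itemize}
\item finitely many little disks in $Q$, with interiors disjoint from each other and from $W$;
\item a label in $Z$ for each disk;
\item a map to $X$ from the complement of the open disks, given on the boundary of each disk by the image of its label in $L$.
\end{itemize}
A family of such maps is continuous if and only if these data vary continuously. We call $f$ \emph{separated} if the closed disks are disjoint from each other and from $W$.

\begin{lemma}\label{lem:conf}
Let $H\in\F$.
\begin{enumerate}
\item The inclusion of the separated maps into $C(Q,W;Z)^H$ is a homotopy equivalence over $\map^H(W,X)$.
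\item On separated maps, recording the labeled disks and the restriction to $W$ is a Serre fibration.
\item The functor $C(Q,W;-)^H$ inverts every map which is a weak equivalence on $K$-fixed points for all $K$ of finite index in $H$. It preserves geometric realizations.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, use $\theta_\epsilon$ with $\frac12\le\epsilon\le1$.

The disks of an $H$-fixed element form a finite $H$-set $T$. Let $C_T(Z)$ be the space of separated $H$-fixed elements with disks indexed by $T$. The space of all separated $H$-fixed elements is the disjoint union of the quotients of the $C_T(Z)$ by the free actions of the finite groups $\mathrm{Aut}_H(T)$.

A small equivariant motion of the disks extends, by means of radial bump functions, to an equivariant isotopy of $Q$ fixing $W$. Hence $C_T(Z)$ is locally trivial over the space of configurations of disks, compatibly with labels and with restriction to $W$. If $Q'$ is the complement of the open disks, the fiber is
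\[ \map^H(Q',X)\times_{\map^H(T,L)}\map^H(T,Z). \]
The inclusion $(T\times S)\sqcup W\to Q'$ is an $H$-cofibration, which gives the second part. It also shows that
\[ C_T(Z)=C_T(L)\times_{\map^H(T,L)}\map^H(T,Z) \]
is a homotopy pullback. Now $\map^H(T,Z)$ is a finite product of spaces $Z^K$ with $K$ of finite index. Finite products, base change, homotopy orbits and disjoint unions all preserve weak equivalences and realizations.
\end{proof}

\begin{construction}\label{con:monad}
Put $\E Z=\E_V^XZ=C(D,S;Z)\subset\Omega\Sigma Z$. Composition with the evaluation map $\Sigma\E Z\to\Sigma Z$ inserts tame maps into little disks, and so preserves tameness. Thus $\E$ is a submonad of $\Omega\Sigma$. The functors $\Sigma$ and $C(Q,W;-)$ are right $\E$-modules, and $\Omega$ is a left $\E$-module.

By Lemma~\ref{lem:conf}, $\E$ induces a monad on $\Sp^\F_{/L}$ which preserves realizations. We define $\Alg_{\E^X_V}$ to be its $\infty$-category of algebras, and write $\act\colon\E A\to A$ for the structure map of an algebra. Realizations of algebras are computed on underlying $G$-spaces. The initial algebra is $\E\emptyset=\map(D,X)=\Omega X$.
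\end{construction}

For $X=\ast$, we have $\E Z=\coprod_k\mathcal D_V(k)\times_{\Sigma_k}Z^k$, where $\mathcal D_V$ is the usual little $V$-disk operad. Juran works with $G$-$\infty$-operads instead. His category of algebras is monadic over $\Sp^G$, with monad modeled by this one \cite[\S2.1, \S3.2]{Jur25}. Our proofs do not use this translation.

\begin{construction}
For a right $\E$-module $F$ which preserves equivalences, let $F[A]=|F\E^\bullet A|$ be the two-sided bar construction. We have $\E[A]\simeq A$, and we define $BA=B^V_XA=\Sigma[A]$. Then
\[ \map(BA,Y)\simeq\mathrm{Tot}\,\map_{/L}(\E^\bullet A,\Omega Y)\simeq\map_{\Alg}(A,\Omega Y), \]
so $B$ is left adjoint to $\Omega\colon\Sp^\F_{X/}\to\Alg_{\E_V^X}$. The unit is the realization of the maps
\begin{equation}\label{eq:unit}
\E\E^qA\subset\Omega\Sigma\E^qA\longrightarrow\Omega BA.
\end{equation}
Both $B$ and $\Omega$ preserve initial objects and $\F'$-equivalences, for any family $\F'\subset\F$. Hence they preserve $\F'$-trivial objects.
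\end{construction}

\subsection{Group-like algebras}

Let $H\in\F$ and $e\in S^H$. A \emph{composable pair} is a separated element $y\in(\E A)^H$ with exactly two disks, both centered on $\R e$. We order them in the direction of $e$ and call their labels $a$ and $b$. On the segment joining the disks, $y$ is a path in $X^H$ from the target of $a$ to the source of $b$.

The complement of the open disks deformation retracts equivariantly onto the union of the two spheres and the segment: first move perpendicularly towards the axis, then contract the two outer pieces of the axis. By Lemma~\ref{lem:conf}, the labels and the path therefore identify the space of composable pairs with the homotopy pullback $A^H\times_{X^H}A^H$. This makes the definition in the introduction precise.

\begin{definition}
An algebra $A$ is \emph{group-like} if, for all $H\in\F$ and $e\in S^H$, every $a\in A^H$ is the first label of a composable pair $y$ such that $\act(y)$ and $\act(y_0)$ lie in the same component of $A^H$ for some constant map $y_0\colon D\to X^H$.
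\end{definition}

For $X=\ast$, this says that every element of the monoid $\pi_0(A^H)$ has a left inverse whenever $V^H\neq0$. That is Juran's condition.

\begin{lemma}\label{lem:loopsgrp}
The algebra $\Omega Y$ is group-like for every $Y$ under $X$.
\end{lemma}

\begin{proof}
The reflection $\tau$ in $e^\perp$ commutes with $H$. Given $a\in(\Omega Y)^H$, take two disks exchanged by $\tau$ and label them by $a$ and $a\circ\tau$. Use the constant path on the segment, and extend by the retraction above. Then $\act(y)$ is $\tau$-invariant. So it is unchanged by precomposition with the map $(D,S)\to(D,S)$ which folds $D$ onto the half containing $e$. This fold is equivariantly homotopic, as a map of pairs, to the constant map at $e$.
\end{proof}

\section{The approximation theorem}

In this section we prove a delooped form of Theorem~\ref{B}. Let $\J$ be the poset of nonempty finite subsets of $(\frac12,1)$, ordered by reverse inclusion. It is weakly contractible. For $J\in\J$, put
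\[ D_J=\{|u|\le\max J\},\qquad Q_J=\{\min J\le|u|\le\max J\},\qquad W_J=\{|u|\in J\}. \]
Fix $H\in\F$ and define right $\E$-modules
\[ M_J(Z)=C(D_J,W_J;Z)^H,\qquad R_J(Z)=C(Q_J,W_J;Z)^H. \]
If $J$ is a singleton, then $Q_J$ is a sphere and we set $R_J(Z)=\map^H(Q_J,X)\cong L^H$. Restriction makes $M$ and $R$ into $\J$-diagrams, with a map $M\to R$.

For any $Y$, all maps in the diagrams $\map^H(D_J,Y)$ and $\map^H(Q_J,Y)$ are equivalences. We identify their colimits with $\map^H(D,Y)$ and $\map^H(S,Y)$.

\begin{theorem}\label{thm:scan}
Suppose that $H$ acts on $V$ through a finite group. For every $Z$ over $L$, the inclusions of tame maps into all maps induce equivalences
\[ \colim_JM_J(Z)\simeq\map^H(D,\Sigma Z),\qquad\colim_JR_J(Z)\simeq\map^H(S,\Sigma Z). \]
\end{theorem}

For the rest of the section, $H$ is as in the theorem, $Y=\Sigma Z$, and $Q$ is either $D$ or the shell $\{\frac12\le|u|\le1\}$. Let $\Psi\subset\map^H(Q,Y)$ be the space of tame maps, with no boundary condition.

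A \emph{family} is an $H$-map $P\times Q\to Y$, where $P$ is a compact metric space with trivial action. For a map defined on an open part of $P\times Q$, \emph{smooth} means smooth in $u\in Q$ with all derivatives continuous in $(p,u)$, and $d$ denotes the derivative in $u$. An endomorphism $\alpha$ of $V$ is \emph{positive} if $\langle\alpha w,w\rangle>0$ for all $w\ne0$. The positive endomorphisms form a convex open subset of $GL(V)$.

\subsection{Straightening zeros}

\begin{lemma}\label{lem:straight}
Let $f\colon P\times Q\to Y$ be a family which is tame over $P_0\subset P$. Suppose that, on a neighborhood of the zero set,
\begin{itemize}
\item $f_V$ is smooth, and
\item there is an equivariant homotopy $\ell_\tau$ of maps to $GL(V)$, stationary over $P_0$, from $\ell_0=df_V$ to a map $\ell_1$ with values in the positive scalars.
\end{itemize}
Then $f$ is homotopic to a tame family. The homotopy is stationary on $f^{-1}(X)$, and over $P_0$ it runs through the tame maps $\theta_\epsilon f$.
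\end{lemma}

\begin{proof}
Let $N\subset P\times Q$ be the zero set, which is compact. Zeros may leave through $\partial Q$, so we first extend $f_V$. Let $\pi$ be the nearest point retraction onto $Q$, and define, near $N$ in $P\times V$,
\[ \hat f(p,u)=f_V(p,\pi u)+df_V(p,\pi u)(u-\pi u). \]
This map is equivariant, and its first derivative in $u$ is continuous and invertible near $N$. By the implicit function theorem, its zeros near a point of $N$ form the graph of a continuous function of $p$.

For $(p,u)$ near $N$, let $c=c(p,u)$ be the zero of $\hat f(p,-)$ closest to $u$. It is continuous, equivariant and locally constant in $u$. We have
\[ \hat f(p,u)=m(p,u)(u-c),\qquad m(p,u)=\int_0^1d\hat f\bigl(p,c+s(u-c)\bigr)\,ds. \]
Near $N$ in $P\times Q$, put
\begin{align*}
m_\tau(p,u)&=\ell_\tau(p,\pi c)+(1-\tau)\bigl(m(p,u)-\ell_0(p,\pi c)\bigr),\\
h_\tau(p,u)&=\Bigl(f_Z\bigl(p,\pi(u+\tau(c-u))\bigr),\ m_\tau(p,u)(u-c)\Bigr).
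\end{align*}
On $N$ we have $c=u$ and $m_\tau=\ell_\tau$. So there is an invariant neighborhood $O$ of $N$ on which, for all $\tau\in[0,1]$, the map $m_\tau$ is invertible and $h_\tau$ takes values in $Z\times\Do$.

Each $h_\tau$ has zero set $N$. Moreover $h_0=f$, and $h_1$ is locally of the form \eqref{eq:tame}. Over $P_0$, the map $\hat f$ is given by the affine formula \eqref{eq:tame}, so $h_\tau=f$ there if $O$ is small.

Choose an invariant function $\chi\colon P\times Q\to[0,1]$ which is supported in $O$ and equal to $1$ near $N$. Let $f^\tau$ be $h_{\tau\chi}$ on $O$ and $f$ elsewhere. By compactness, there is an $\epsilon>0$ such that the set $\{|f^1_V|\le\epsilon\}$ lies in the interior of $\{\chi=1\}$. Then $\theta_\epsilon f^1$ is tame. The required homotopy is $f^\tau$, followed by $\theta_sf^1$ with $s$ decreasing from $1$ to $\epsilon$.
\end{proof}

\subsection{An \texorpdfstring{$h$}{h}-principle for tame maps}

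The next lemma is an equivariant case of holonomic approximation \cite{EM02}; compare also \cite{Bie74} and the use of compression in \cite{RS00}. We prove it by an explicit corrugation, in the spirit of \cite{MT21}.

\begin{lemma}\label{lem:wiggle}
Let $P$ be a closed disk and $v\colon P\times Q\to V$ a continuous $H$-map. There are smooth $H$-maps $\kappa\colon P\times Q\to Q$ and $v'\colon P\times Q\to V$ such that
\begin{enumerate}
\item for all $p\in P$ and $s\in[0,1]$, the map $\kappa_{p,s}=(1-s)\id+s\kappa_p$ carries $Q$ into $Q$ and has invertible derivative;
\item at every point $(p,\kappa_p(u))$, we have $|v'-v|<\frac18$, and $dv'$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q=D$, take $v'(p,u)=v(p,0)+u$ and $\kappa_p(u)=\gamma u$ with $\gamma>0$ small.

Now let $Q$ be the shell, and write $u=t\omega$ with $\omega\in S$. Given $(p_0,u_0)\in P\times\frac34S$, the formulas $u\mapsto hv(p_0,u_0)+u-hu_0$ near $hu_0$ define an $H$-map near the finite orbit of $u_0$. A bump function extends it to a smooth $H$-map $V\to V$.

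By compactness, we obtain finitely many such maps $v_j$ and a smooth invariant partition of unity $\lambda_j$ on $P\times S$ such that
\begin{equation}\label{eq:partition}
\Bigl|\sum_j\lambda_jv_j-v\Bigr|<\tfrac1{16},\qquad\sum_j\lambda_j\,dv_j=\id
\end{equation}
on a neighborhood $O$ of $P\times\frac34S$ in $P\times\mathrm{int}\,Q$. Here functions on $P\times S$ are regarded as functions on $P\times Q$ which are constant along rays. The \emph{graph} of a function $g$ on $P\times S$ is the set $\{t=g\}$.

We claim that for every $\eta>0$ there are a smooth invariant $g$ with graph in $O$, and smooth invariant functions $\mu_j$ on $P\times Q$, such that
\begin{equation}\label{eq:slow}
|\mu_j-\lambda_j|<\eta,\qquad|d\mu_j|<\eta
\end{equation}
near the graph of $g$.

Start with $g=\frac34$ and treat one index at a time. Suppose that \eqref{eq:slow} holds for the earlier indices on a neighborhood $O'\subset O$ of the graph of $g$. Choose $\delta>0$ with $\{|t-g|\le\delta\}\subset O'$. For $k>0$, put
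\[ g'=g+\delta\sin(k\lambda_j),\qquad
\mu_j=\lambda_j+\frac{\sin(2k\lambda_j)}{2k}+\frac{2\cos(k\lambda_j)}{\delta k}\,(t-g'). \]
The graph of $g'$ lies in $O'$. Along it we have $|\mu_j-\lambda_j|\le1/(2k)$ and
\begin{align*}
d\mu_j&=2\cos^2(k\lambda_j)\,d\lambda_j+\frac{2\cos(k\lambda_j)}{\delta k}\bigl(dt-dg-\delta k\cos(k\lambda_j)\,d\lambda_j\bigr)\\
&=\frac{2\cos(k\lambda_j)}{\delta k}\,(dt-dg).
\end{align*}
For large $k$, the inequalities \eqref{eq:slow} therefore hold along the graph of $g'$, and hence near it. Replacing $g$ by $g'$ completes the step and proves the claim.

Set $v'=\sum_j\mu_jv_j$. The $v_j$ and $dv_j$ are bounded on $Q$ independently of $\eta$. For small $\eta$, it follows from \eqref{eq:partition} and \eqref{eq:slow} that $|v'-v|<\frac18$ and $\|dv'-\id\|<1$ near the graph of $g$. Finally, take
\[ \kappa_p(t\omega)=\bigl(g(p,\omega)+\gamma(t-\tfrac34)\bigr)\omega \]
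with $\gamma>0$ small. The map $\kappa_{p,s}$ preserves rays and has radial derivative $1-s+s\gamma>0$, which gives the first property.
\end{proof}

\begin{proposition}\label{prop:h}
The inclusion $\Psi\subset\map^H(Q,Y)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $P$ be a disk and $f\colon P\times Q\to Y$ a family which is tame over $\partial P$. We show that its relative homotopy class is trivial.

Let $v$ be $\min(1,2-2|f_V|)f_V$ where $f_V$ is defined, and $0$ elsewhere. Take $\kappa$ and $v'$ from Lemma~\ref{lem:wiggle}. Choose $\beta\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. We define a family $F$ over $P\times[0,2]$ as follows. Put $\bar s=\min(s,1)$ and $x=\kappa_{p,\bar s}(u)$. If $s\geq1$ and $f(p,x)=(z,w)$ with $|w|\le\frac12$, let
\[ F(p,s,u)=\bigl(z,\ w+(s-1)\beta(|w|)(v'(p,x)-w)\bigr). \]
In all other cases let $F(p,s,u)=f(p,x)$. Since $|v'(p,x)-w|<\frac18$, this is well defined, and zeros of $F$ occur only where $|w|<\frac18$.

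Restrict $F$ to the disk $P^+=\partial P\times[0,2]\cup P\times\{2\}$, whose boundary is $P_0=\partial P\times\{0\}$. This restriction represents the same relative homotopy class as $f$. Near its zeros, $F_V$ is smooth and $dF_V=\alpha\circ d\kappa_{p,\bar s}$, where
\[ \alpha=\begin{cases} df_V&\text{over }\partial P\times[0,1],\\ (2-s)\,df_V+(s-1)\,dv'&\text{over }\partial P\times[1,2],\\ dv'&\text{over }P\times\{2\},\end{cases} \]
evaluated at $(p,x)$. Over $\partial P$, the derivative $df_V$ is a positive scalar, so $\alpha$ is positive in all three cases. Hence
\[ \ell_\tau=\bigl((1-\tau)\alpha+\tau\tfrac1n\tr(\alpha)\bigr)\circ d\kappa_{p,(1-\tau)\bar s} \]
satisfies the hypothesis of Lemma~\ref{lem:straight}. That lemma deforms the restriction of $F$ into $\Psi$, keeping $P_0$ in $\Psi$ throughout.
\end{proof}

\subsection{Assembling the argument}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
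We treat $R$, taking $Q$ to be the shell. For $M$, replace $Q$ and $Q_J$ by $D$ and $D_J$.

Let $\Psi_J\subset\Psi$ be the open set of maps without zeros on $W_J$. It is the intersection of the sets $\Psi_{\{t\}}$ for $t\in J$. The $\Psi_{\{t\}}$ cover $\Psi$, because a tame map has finitely many zeros. By (F3) and Proposition~\ref{prop:h},
\[ \colim_J\Psi_J\simeq\Psi\simeq\map^H(Q,Y). \]

Let $\Psi'_J\subset\Psi_J$ consist of the maps with $f(W_J)\subset X$. The maps $\theta_\epsilon$ preserve both spaces, and any compact family in $\Psi_J$ is carried into $\Psi'_J$ when $\epsilon$ is small. So this inclusion is a weak equivalence.

It remains to show that the restriction $\rho\colon\Psi'_J\to R_J(Z)$ is a weak equivalence, since all these maps are natural in $J$ and commute with the maps to $\map^H(Q_J,Y)$. Let $\kappa\colon Q\to Q_J$ be the radial retraction. Precomposition with $\kappa$ is a section $\sigma$ of $\rho$.

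Given a family $f\colon P\to\Psi'_J$, consider the family $F(p,s,u)=f(p,\kappa_s(u))$ over $P\times[0,1]$, where $\kappa_s=(1-s)\id+s\kappa$. It carries $W_J$ into $X$, and it is tame for $s=0,1$. At a zero of $F$, either $u$ lies in the interior of $Q_J$, or $u\notin Q_J$ and $s<1$. Near such a point, $\kappa_s$ is smooth with symmetric positive derivative. So $dF_V$ is positive there, and it is a scalar if $s=0,1$.

Apply Lemma~\ref{lem:straight} with $P_0=P\times\{0,1\}$ and the linear homotopy from $dF_V$ to $\frac1n\tr(dF_V)$. We obtain a homotopy in $\Psi'_J$ from $\theta_\epsilon f$ to $\theta_\epsilon\sigma\rho f$. Thus $f$ is freely homotopic to $\sigma\rho f$. It follows that $\rho$ is injective on components and on homotopy groups. It is surjective on them because it has a section.
\end{proof}

\section{The recognition principle}

We now pass from free algebras to arbitrary ones. This requires two properties of $V$-connective maps and one of group-like algebras.

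\subsection{\texorpdfstring{$V$}{V}-connective maps}

Since $(\Sigma Z)^H=X^H\cup_{Z^H\times S^H}Z^H\times D^H$, every $\Sigma Z$ is $V$-connective. Realizations preserve the connectivity of maps, so every $BA$ is $V$-connective too. For based spaces, the next lemma is closely related to \cite[Lem.~5.4]{CW91}.

\begin{lemma}\label{lem:real}
Let $Y_\bullet$ be a simplicial object of $V$-connective $G$-spaces under $X$, and let $H\in\F$. Let $N$ be a finite $H$-CW complex all of whose cells $H/K\times D^j$ satisfy $j<\dim V^K$. Then $|\map^H(N,Y_\bullet)|\simeq\map^H(N,|Y_\bullet|)$.
\end{lemma}

\begin{proof}
We use induction on the dimension and then on the number of cells. If $N$ is obtained from $N'$ by attaching a top cell $H/K\times D^j$, then
\[ \map^H(N,Y_\bullet)\simeq\map^H(N',Y_\bullet)\times_{\map(S^{j-1},Y_\bullet^K)}Y_\bullet^K. \]
All three terms commute with realization, by induction. The maps $X^K\to Y_q^K$ are $j$-connected, so they induce bijections on $\pi_0\map(S^{j-1},-)$. The base of the pullback is therefore a disjoint union of simplicial based connected spaces, with base points taken from $\map(S^{j-1},X^K)$. Now apply (F2).
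\end{proof}

\begin{lemma}\label{lem:cons}
The functor $\Omega$ is conservative on $V$-connective $G$-spaces under $X$.
\end{lemma}

\begin{proof}
Let $g\colon Y\to Y'$ be a map of such objects for which $\Omega g$ is an equivalence, and let $H\in\F$. Closed subgroups satisfy the descending chain condition, so we may assume that $g^K$ is an equivalence for all proper subgroups $K$ of $H$. Put $d=\dim V^H$ and
\[ \Phi Y=\map(S^H,X^H)\times_{\map(S^H,Y^H)}\map(D^H,Y^H). \]
The cells of $D$ outside $D^H$, and those of $S$ outside $S^H$, have proper isotropy. Hence the square of restriction maps
\[ \begin{tikzcd} (\Omega Y)^H\ar[r]\ar[d]&(\Omega Y')^H\ar[d]\\ \Phi Y\ar[r]&\Phi Y'\end{tikzcd} \]
is cartesian.

Up to homotopy, a point of $\Phi Y'$ consists of a point $y\in(Y')^H$ and a map $S^H\to F^H$, where $F$ is the homotopy fiber of $X\to Y'$ over $y$. This map extends to an $H$-map $S\to F$. Indeed, the cells of $S$ of type $H/K$ have dimension at most $\dim V^K-1$, and $F^K$ is $(\dim V^K-2)$-connected. So the right map is surjective on components, and the bottom map is therefore an equivalence.

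If $d=0$, the bottom map is $g^H$. If $d\ge1$, evaluate at a point of $S^H$ and take fibers over $x\in X^H$. This gives an equivalence of ordinary $(d-1)$-fold loop spaces of the homotopy fibers of $X^H\to Y^H$ and $X^H\to(Y')^H$ through $x$. These fibers are $(d-2)$-connected, so the map between them is an equivalence. The two maps out of $X^H$ thus have the same \v Cech nerve. Both are surjective on components, so $g^H$ is an equivalence.
\end{proof}

\subsection{The action of collars}

Let $A$ be an algebra, with underlying object modeled by a fibration $A\to L$. For $H\in\F$, write $A^H_\phi$ for the fiber over $\phi\in L^H$. A \emph{collar} is an element $o\in C(Q,\partial Q;A)^H$, where $Q$ is a shell. Let $\phi,\psi\in L^H$ be its inner and outer boundary values. Filling in the central ball as a further disk and rescaling defines
\[ o_*\colon A^H_\phi\longrightarrow(\E A)^H_\psi\xrightarrow{\ \act\ }A^H_\psi. \]
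We only use the homotopy class of this map, so it does not matter that $\act$ is a morphism of the $\infty$-category. The unit and associativity homotopies of $A$ give the following rules.
\begin{enumerate}
\item[(a)] If $o'$ is glued to the outside of $o$, then $(o'\cup o)_*\simeq o'_*o_*$.
\item[(b)] If two collars are joined by a path, their maps agree up to composition with equivalences on both sides.
\item[(c)] A collar without disks acts by an equivalence. Indeed, it is joined to a radially constant collar, which acts as the identity.
\item[(d)] A collar labeled in $\E A$ yields two collars labeled in $A$: one by inserting the labels into the disks, and one by applying $\act$ to the labels. These act by homotopic maps.
\end{enumerate}

\begin{proposition}\label{prop:collar}
If $A$ is group-like, every collar acts by an equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conf} and (b), we may shrink the disks and move them radially until different orbits of disks occupy disjoint ranges of radii. By (a) and (c), it suffices to treat collars with a single orbit of disks.

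We show that such a collar $o$ admits, after a deformation, another such collar $o'$ for which $o'_*o_*$ is an equivalence. This suffices. Applied to $o'$, the same statement shows that $o'_*$ has a left inverse as well as a right inverse. Hence $o'_*$ is an equivalence, and so is $o_*$.

Rescale $o$ so that it is defined on $\{s\le|u|\le1\}$. Let $e\in S$ be the direction of the center of one of its disks, let $K=H_e$, and let $a\in A^K$ be the label of that disk. Choose a composable pair $y$ for $(K,e)$, with labels $a$ and $b$, such that $\act(y)$ lies in the component of $\act(y_0)$ for a constant $y_0$.

Choose $r>0$ so small that the ball $\Delta$ of radius $4r$ about $e$ lies in the interior of $\{s\le|u|\le2\}$, and that the cone over $\Delta$ meets its other $H$-translates only in $0$. By Lemma~\ref{lem:conf}, we may assume that the disk labeled $a$ has center $(1-2r)e$ and radius $r$.

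We define $o'$ on $\{1\le|u|\le2\}$. Its disks form the orbit of the disk with center $(1+2r)e$, radius $r$ and label $b$. On $S$ it agrees with $o$. On the segment from $e$ to $(1+r)e$, we choose it so that the resulting path along $[1-r,1+r]e$ is homotopic, relative to its ends, to the path of $y$.

This prescribes $o'$ on the union of $S$ with the orbits of the segment and of the small sphere. The complement of the open disks retracts equivariantly onto that union. Outside the cones, use radial projection to $S$. Inside the cone over $\Delta$, rotational symmetry reduces the problem to extending a map from a closed subset of a half-plane into an arc; here we send the outer piece of the axis to $(1+3r)e$. Such an extension exists by Tietze's theorem. We define $o'$ using this retraction.

The restriction of $o'\cup o$ to $\Delta$ is a composable pair $y'$ in the component of $y$. By (d), the collar $o'\cup o$ acts like a collar with disks $H\Delta$ and label $\act(y')$. By Lemma~\ref{lem:conf}, the latter is joined by a path to a collar with label $\act(y_0)$. By (d) again, this one acts like a collar without disks. So $o'_*o_*$ is an equivalence.
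\end{proof}

\subsection{Proof of the recognition principle}

Assume that $\F'\subset\F$ satisfy condition~1 of Theorem~\ref{C}. For $Y=BA$, the maps $\Sigma\E^qA\to Y$ induce commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd} M_J[A]\ar[r]\ar[d]&\map^H(D_J,Y)\ar[d]\\ R_J[A]\ar[r]&\map^H(Q_J,Y)\end{tikzcd}
\end{equation}
which are natural in $J$.

\begin{proposition}\label{prop:colim}
Let $A$ be an $\F'$-trivial algebra and $H\in\F$. The horizontal maps in \eqref{eq:square} become equivalences on colimits over $\J$.
\end{proposition}

\begin{proof}
Suppose first that $H$ acts on $V$ through a finite group. This is the only case needed for finite $G$. By Theorem~\ref{thm:scan}, the colimits on the left are $|\map^H(D,\Sigma\E^\bullet A)|$ and $|\map^H(S,\Sigma\E^\bullet A)|$. The claim follows from $\map^H(D,-)\simeq(-)^H$ and from Lemma~\ref{lem:real} for $N=S$.

In general, let $\bar V$ be the subspace fixed by the identity component of $H$. It consists of the vectors with finite orbit, and $H$ acts on it through a finite group. Write $\bar Q=Q\cap\bar V$ for $Q\subset V$. We treat $R$; the argument for $M$ is the same.

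Let $\bar R_J(Z)$ be the analogue of $R_J(Z)$ for the $H$-representation $\bar V$. It is a subspace of $\map^H(\bar Q_J,\Sigma Z)$, and Theorem~\ref{thm:scan} for $\bar V$ gives
\[ \colim_J\bar R_J(Z)\simeq\map^H(\bar S,\Sigma Z). \]
If $\bar V=0$, we take $\bar R_J$ and $\bar M_J$ to be the full mapping spaces, so that this holds trivially. The disks of an element of $R_J(Z)$ are centered in $\bar V$, so restriction defines a map $R_J(Z)\to\bar R_J(Z)$. We claim that, for any map $\Sigma Z\to Y$ under $X$, the square
\[ \begin{tikzcd} R_J(Z)\ar[r]\ar[d]&\map^H(Q_J,Y)\ar[d]\\ \bar R_J(Z)\ar[r]&\map^H(\bar Q_J,Y)\end{tikzcd} \]
is cartesian.

By Lemma~\ref{lem:conf}, we may pass to separated maps and fix the labeled disks, which are the same data for $V$ and for $\bar V$. (If $\bar V=0$, the radius of a disk centered at $0$ is forgotten, but this is a contractible choice.) Let $\Delta$ be the union of the closed disks and $Q'$ the complement of its interior.

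A fiber of the left map is the space of extensions of a given $H$-map $\bar Q'\cup\partial\Delta\to X$ over $Q'$. The remaining cells have isotropy in $\F'$, by condition~1, and $X\to Y$ is an $\F'$-equivalence. So we may equally take extensions with values in $Y$. These are the extensions of a given map $\bar Q_J\cup\Delta\to Y$ over $Q_J$. Since $\bar Q_J\cup\Delta$ deformation retracts equivariantly onto $\bar Q_J$, their space is equivalent to the fiber of the right map. This proves the claim.

The right column is independent of $J$ up to equivalence. By (F1), the natural map
\[ \colim_JR_J(Z)\longrightarrow\map^H(S,Y)\times_{\map^H(\bar S,Y)}\map^H(\bar S,\Sigma Z) \]
is therefore an equivalence. Take $Z=\E^qA$ and realize. By Lemma~\ref{lem:real} for $N=\bar S$, the right side becomes $\map^H(S,Y)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}, and of $1\Rightarrow2$ in Theorem~\ref{C}]
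Let $A$ be group-like and $\F'$-trivial, and let $H\in\F$. Cutting along the innermost sphere of $W_J$ gives an isomorphism of right $\E$-modules
\[ M_J(Z)\cong(\E Z)^H\times_{L^H}R_J(Z). \]
This is a homotopy pullback by Lemma~\ref{lem:conf}. By (F2), we obtain $M_J[A]\simeq A^H\times_{L^H}R_J[A]$.

Every component of $R_J[A]$ contains the image of some $o\in R_J(A)$. The fiber of $M_J[A]$ over this point is $A^H_\phi$, where $\phi$ is the inner boundary value of $o$. It maps to $M_J[A]$ by filling in the central ball. For $J'\subset J$, the induced map to the fiber of $M_{J'}[A]\to R_{J'}[A]$ is thus the action of the part of $o$ between the radii $\min J$ and $\min J'$. It is the identity if these radii agree, and otherwise it is an equivalence by Proposition~\ref{prop:collar}. Hence all naturality squares of $M[A]\to R[A]$ are cartesian.

By (F1) and Proposition~\ref{prop:colim}, the square \eqref{eq:square} is cartesian for every $J$. For a singleton $J$, this says that
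\[ A^H\longrightarrow L^H\times_{\map^H(S,Y)}\map^H(D,Y)=(\Omega BA)^H \]
is an equivalence. By \eqref{eq:unit}, this map is the unit on $H$-fixed points. Together with Lemma~\ref{lem:loopsgrp}, we conclude that the unit is an equivalence exactly for the group-like algebras.

Now let $Y$ be any $\F'$-trivial $G$-space under $X$. Since $\Omega Y$ is group-like, a triangle identity shows that $\Omega$ inverts the counit $B\Omega Y\to Y$. Its source is $V$-connective. By Lemma~\ref{lem:cons}, the counit is therefore an equivalence exactly when $Y$ is $V$-connective.

So $B$ and $\Omega$ restrict to inverse equivalences between the two subcategories, and they take all their values in these subcategories. It follows that $\Omega B$ is left adjoint to the inclusion of the group-like algebras, and that $B\Omega$ is right adjoint to the inclusion of the $V$-connective objects. This proves $1\Rightarrow2$.

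Theorem~\ref{A} is the case where $G$ is finite, $\F$ contains all subgroups and $\F'=\emptyset$. Theorem~\ref{B} follows by taking $A=\E Z$, for which $BA\simeq\Sigma Z$.
\end{proof}

\section{Compact Lie groups and tangential structures}

\subsection{Necessity of the isotropy condition}

The implication $2\Rightarrow3$ in Theorem~\ref{C} is trivial, so one implication remains.

\begin{proof}[Proof of $3\Rightarrow1$ in Theorem~\ref{C}]
Let $X=\ast$. Suppose that $H\in\F$, and that $K=H_u$ has infinite index in $H$ and does not lie in $\F'$. We construct a group-like $\F'$-trivial algebra whose unit is not an equivalence.

Every based $G$-space $Z$ is the realization of its bar resolution $Z_+,Z_{++},\dots$. Hence the forgetful functor from algebras to based $G$-spaces has a left adjoint $\mathrm{Free}$, and $\mathrm{Free}\,Z$ is the realization of $\E Z,\E(Z_+),\dots$. By adjointness, $B\,\mathrm{Free}\,Z\simeq S^V\wedge Z$ and $\mathrm{Free}(\ast)\simeq\ast$. By Lemma~\ref{lem:conf}, the fixed points of $\mathrm{Free}\,Z$ under a subgroup in $\F$ are contractible whenever those of $Z$ under all of its finite index subgroups are.

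Let $Z_0$ be the cofiber of $(E\F_{<K})_+\to(E\F_{\le K})_+$, where the two families consist of the groups properly subconjugate, respectively subconjugate, to $K$. Put $Z=S^2\wedge Z_0$. Then $Z^K\simeq S^2$, and the fixed points of $Z$ under subgroups not conjugate to $K$ are contractible.

The algebra $A=\mathrm{Free}\,Z$ is thus $\F'$-trivial, and $A^H\simeq\ast$ because $\dim K<\dim H$. Since $Z$ is a suspension, $A$ is the realization of a simplicial algebra with contractible term in degree $0$. So all its fixed point spaces are connected, and $A$ is group-like.

It remains to see that $(\Omega BA)^H=\map^H_*(S^V,S^V\wedge Z)$ is not contractible. Let $N''\subset N'\subset S^V$ be the $H$-subcomplexes of points whose stabilizer properly contains, respectively contains, a $G$-conjugate of $K$. The cells outside $U=N'\setminus N''$ have stabilizers with contractible fixed points in $S^V\wedge Z$. So we may replace the source $S^V$ by $N'/N''$, the one-point compactification of $U$.

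The mapping space is then the space of compactly supported sections of a bundle over $U/H$ with fibers equivalent to $S^{d+2}$, where $d=\dim V^K$. The component $U_0$ of $U/H$ containing the orbit of $u$ is a manifold without boundary, of some dimension $m\le d$. By obstruction theory, the factor of the section space belonging to $U_0$ has
\[ \pi_{d+2-m}\cong H^m_c(U_0;\widetilde{\mathbb Z}) \]
for a local system $\widetilde{\mathbb Z}$ of infinite cyclic groups. By Poincar\'e duality, this group is $\mathbb Z$ or $\mathbb Z/2$.
\end{proof}

\subsection{Recognition in finitely many steps}

Let $\F_j$ be the family of subgroups of dimension at most $j$, so that $\F_{-1}=\emptyset$. A $V$-connective map in $\Sp^G$ is a \emph{$j$-step} if it is an equivalence on $H$-fixed points whenever $\dim H\ne j$.

\begin{corollary}\label{cor:tower}
Let $G$ be any compact Lie group.
\begin{enumerate}
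\item Every $V$-connective map $X\to Y$ factors in an essentially unique way as
\[ X=X_{-1}\to X_0\to\dots\to X_{\dim G}=Y, \]
where $X_{j-1}\to X_j$ is a $j$-step.
\item For every $G$-space $X'$, the functor $\Omega^V_{X'}$ is an equivalence from the $j$-steps under $X'$ to the group-like $\F_{j-1}$-trivial $\E_V^{X'}$-algebras in $\Sp^{\F_j}$.
\end{enumerate}
Thus a $V$-connective $G$-space under $X$ amounts to a successive choice of such algebras $A_0,\dots,A_{\dim G}$, each defined over the delooping of the previous one.
\end{corollary}

\begin{proof}
The restriction $\Sp^G_{X/}\to\Sp^{\F_j}_{X/}$ has the fully faithful left adjoint
\[ Y\longmapsto X\sqcup_{X\times E\F_j}(Y\times E\F_j). \]
This $G$-space has $H$-fixed points $Y^H$ if $\dim H\le j$, and $X^H$ otherwise. In a factorization as in the first part, $X_j\to Y$ must therefore be the counit of this adjunction. Conversely, the counits form such a factorization.

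The same adjunction for $X'$ identifies the $j$-steps with the $V$-connective $\F_{j-1}$-trivial objects of $\Sp^{\F_j}_{X'/}$. A subgroup of infinite index has smaller dimension, so Theorem~\ref{C} applies to $\F_{j-1}\subset\F_j$.
\end{proof}

For $X=\ast$ and $\dim H=j$, one recovers $(\Omega^VY)^H$ as the fiber of $A_j^H\to\map^H(S,X_{j-1})$ over the constant map.

\subsection{Tangential structures}

Let $G$ be finite, and let $\xi$ be an orthogonal $G$-vector bundle of rank $n\ge1$ over a $G$-CW complex $\Theta$. For a $G$-fibration $Z\to\Theta$, let $\E_\xi Z\to\Theta$ be the $G$-fibration with fibers $\coprod_k\mathcal D_{\xi_b}(k)\times_{\Sigma_k}Z_b^k$. This defines a monad on $\Sp^G_{/\Theta}$, that of little disks with tangential structure $\xi$. The fiber of an $\E_\xi$-algebra over $b\in\Theta^H$ is an $\E_{\xi_b}$-algebra in $H$-spaces.

\begin{corollary}\label{cor:tangential}
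Fiberwise $\xi$-fold loops give an equivalence between
\begin{itemize}
\item $G$-spaces over $\Theta$ with a section, whose homotopy fiber over each $b\in\Theta^H$ is a $\xi_b$-connective based $H$-space, and
\item $\E_\xi$-algebras all of whose fibers are group-like.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{C} to the group $G\times O(n)$ acting on $V=\R^n$ through $O(n)$. Let $X$ be the frame bundle of $\xi$, let $\F$ consist of the subgroups meeting $O(n)$ trivially, and let $\F'=\emptyset$. All groups in $\F$ are finite, so condition~1 holds. Pullback along $X\to\Theta$ identifies $\Sp^G_{/\Theta}$ with $\Sp^\F_{/X}$, and $\xi$ with the product bundle with fiber $V$.

Slice the equivalence over the object $X$, which corresponds to the algebra $\Omega X$. On one side we obtain the $V$-connective maps $X\to Y$ with a retraction. The homotopy fibers of a section are those of the base point inclusions of the fibers of the retraction. So this is the first category in the statement.

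On the other side we obtain the group-like algebras for the monad which $\E$ induces on $\Sp^\F_{/\Omega X}$. The inclusion of constant maps $X\to\Omega X$ is an equivalence. For a fibration $Z\to X$, the space $\E_\xi Z$ is the subspace of $\E Z$ of tame maps whose composite with $\Sigma Z\to X$ is constant. This inclusion respects the monad structures.

To see that it is an equivalence, fix $H\in\F$ and a separated configuration of disks indexed by an $H$-set $T$. Over this configuration, the inclusion is
\[ X^H\times_{\map^H(T,X)}\map^H(T,Z)\longrightarrow\map^H(D',X)\times_{\map^H(T,X)}\map^H(T,Z), \]
where $D'$ is obtained from $D$ by collapsing each little disk to a point. It is a weak equivalence because $D'$ is equivariantly contractible.

The two monads thus agree. Under this identification, $\Omega Y$ becomes $\Omega Y\times_{\Omega X}X$, which is the fiberwise loop space. Composable pairs become pairs of elements in a common fiber, and the identities become the unit section. Hence the two notions of group-likeness agree as well.
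\end{proof}

\begin{thebibliography}{EVW12}

\bibitem[Bie74]{Bie74} E. Bierstone, \emph{Equivariant Gromov theory}, Topology 13 (1974), 327--345.

\bibitem[Blu06]{Blu06} A. J. Blumberg, \emph{Continuous functors as a model for the equivariant stable homotopy category}, Algebr. Geom. Topol. 6 (2006), 2257--2295.

\bibitem[BV73]{BV73} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[CW85]{CW85} J. Caruso and S. Waner, \emph{An approximation theorem for equivariant loop spaces in the compact Lie case}, Pacific J. Math. 117 (1985), 27--49.

\bibitem[CW91]{CW91} S. R. Costenoble and S. Waner, \emph{Fixed set systems of equivariant infinite loop spaces}, Trans. Amer. Math. Soc. 326 (1991), 485--505.

\bibitem[EM02]{EM02} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

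\bibitem[EVW12]{EVW12} J. S. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, II}, arXiv:1212.0923v1.

\bibitem[Elm83]{Elm83} A. D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. 277 (1983), 275--284.

\bibitem[GM17]{GM17} B. J. Guillou and J. P. May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. 17 (2017), 3259--3339.

\bibitem[Hau80]{Hau80} H. Hauschild, \emph{\"Aquivariante Konfigurationsr\"aume und Abbildungsr\"aume}, Topology Symposium Siegen 1979, Springer, 1980, 281--315.

\bibitem[Ill83]{Ill83} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem[Jur25]{Jur25} B. Juran, \emph{A genuine equivariant recognition principle for finite groups}, arXiv:2508.04421.

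\bibitem[Kup19]{Kup19} A. Kupers, \emph{Three applications of delooping to $h$-principles}, Geom. Dedicata 202 (2019); arXiv:1701.06788.

\bibitem[Lur09]{Lur09} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{Lur17} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MT21]{MT21} P. Massot and M. Theilli\`ere, \emph{Holonomic approximation through convex integration}, preprint, 2021.

\bibitem[May72]{May72} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[MW20]{MW20} L. M\"uller and L. Woike, \emph{The little bundles operad}, Algebr. Geom. Topol. 20 (2020); arXiv:1901.04850.

\bibitem[Pre12]{Pre12} M. Prezma, \emph{Homotopy normal maps}, Algebr. Geom. Topol. 12 (2012), 1211--1238.

\bibitem[RS00]{RS00} C. Rourke and B. Sanderson, \emph{Equivariant configuration spaces}, J. London Math. Soc. (2) 62 (2000), 544--552.

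\bibitem[SW03]{SW03} P. Salvatore and N. Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. 54 (2003), 213--231.

\bibitem[Seg73]{Seg73} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

\bibitem[Vie20]{Vie20} R. V. Vieira, \emph{Relative recognition principle}, Algebr. Geom. Topol. 20 (2020), 1431--1486.

\bibitem[Whi49]{Whi49} J. H. C. Whitehead, \emph{Combinatorial homotopy. II}, Bull. Amer. Math. Soc. 55 (1949), 453--496.

\end{thebibliography}
\end{document}
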